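\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\td}{\widetilde{\mathfrak{d}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fe}{\mathfrak{e}}

\title[Slopes of cyclic covering fibrations of arbitrary genus]{Slopes of Primitive Cyclic Covering Fibrations of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a lower bound of the slope of primitive cyclic covering fibrations of type $(g,h,n)$ for all $g\ge2$, $h\ge1$ and $n\ge3$. In the whole range of $g$ not covered by Enokizono's inequality, the bound is $8(g-1)/(g-1+n(h+1))$. It is attained whenever the number of branch points on a general fiber is a positive multiple of $2n$. For the other positive values of this number, it is asymptotically sharp as $h\to\infty$ with $n$ fixed.
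\end{abstract}
\maketitle

\section*{Introduction}

We work over $\mathbb{C}$. A {\em fibration} $f\colon S\to B$ of genus $g$ is a morphism from a smooth projective surface onto a smooth projective curve whose general fiber is a connected curve of genus $g$. We write $K_f=K_S-f^*K_B$ and $\chi_f=\deg f_*\mathcal{O}_S(K_f)$. If $f$ is relatively minimal and $g\ge2$, the {\em slope inequality} (\cite{xiao}, see also \cite{ch}) states that
$$
K_f^2\ge \frac{4(g-1)}{g}\chi_f .
$$
One expects a larger {\em slope} $K_f^2/\chi_f$ when $S$ covers another fibered surface.

Following Enokizono \cite{eno}, we say that $f$ is a {\em primitive cyclic covering fibration of type $(g,h,n)$} if $g\ge2$ and $f$ is the relatively minimal model of
$$
\widetilde S=\mathrm{Spec}_{\tW}\Bigl(\bigoplus_{j=0}^{n-1}\mathcal{O}_{\tW}(-j\td)\Bigr)\longrightarrow \tW\stackrel{\widetilde\varphi}{\longrightarrow}B,
$$
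where $\widetilde\varphi$ is any fibration of genus $h$ and the first arrow is the cyclic covering defined by a smooth curve $\tR\in|n\td|$. On a general fiber, this covering has $r=2(g-1-n(h-1))/(n-1)$ branch points, and $n$ divides $r$. Put
$$
\lambda_{g,h,n}=\frac{24(n-1)(g-1)}{2(2n-1)(g-1)-n(n+1)(h-1)},\qquad
g_0=\frac{(2n-1)(2hn+n-1)}{n+1}.
$$
Enokizono \cite[Theorem 2.1]{eno} proved the sharp inequality $K_f^2\ge\lambda_{g,h,n}\chi_f$ for $h\ge1$ and $g\ge g_0$. The case $n=2$ is due to Cornalba and Stoppino \cite{cs}, and Lu and Zuo \cite[Theorem 4.12]{lz} gave a bound for $n=2$ in a part of the range $g\le g_0$. For $n\ge3$, Akaike \cite{aka} improved Enokizono's bound when $g$ is large and the covering increases the irregularity. We know of no counterpart of Enokizono's theorem for $n\ge3$ and $g<g_0$.

Our main result has no hypothesis on $g$.

\begin{thm}\label{main}
Let $f\colon S\to B$ be a primitive cyclic covering fibration of type $(g,h,n)$ with $h\ge1$ and $n\ge3$. Then
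$$
K_f^2\ge\min\{\lambda_{g,h,n},\,s_{g,h,n}\}\,\chi_f,\qquad\text{where}\quad s_{g,h,n}=\frac{8(g-1)}{g-1+n(h+1)}.
$$
\end{thm}

\noindent
We have $s_{g,h,n}<\lambda_{g,h,n}$ exactly when $g<g_0$. The next result shows that the optimal bound really changes its form at $g_0$.

\begin{thm}\label{sharp}
Let $h\ge1$, $n\ge3$ and $g<g_0$, and assume that $r/n$ is a positive integer.

\noindent
$(1)$ If $r/n$ is even, some primitive cyclic covering fibration of type $(g,h,n)$ has slope $s_{g,h,n}$.

\noindent
$(2)$ If $r/n$ is odd, some such fibration has slope at most $s_{g,h,n}+cn/\sqrt h$, where $c$ is an absolute constant.
\end{thm}

\noindent
We do not determine the exact minimum in case (2).

The first ingredient of the proof is a slope inequality involving a horizontal curve.

\begin{thm}\label{pointed}
Let $\varphi\colon W\to B$ be a relatively minimal fibration of genus $h\ge1$, and $R$ a reduced horizontal curve of degree $r\ge4$ over $B$. Then
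$$
K_\varphi^2+K_\varphi R\ge\frac{4h-4+r}{h}\chi_\varphi .
$$
\end{thm}

\noindent
For $r$ disjoint sections of a semi-stable fibration with $h\ge2$, Liu, Zhang and Zhang \cite[Corollary 1.2]{lzz} obtained the smaller constant $(2h-2+r)^2/(h(h-1+r))$. We prove Theorem~\ref{pointed} by Xiao's method \cite{xiao}, applied to Zariski decompositions as in the computation of Okounkov bodies of surfaces \cite{lm}. The gain comes from the fact that fixed parts of linear systems are integral divisors, while negative parts need not be.

Theorem~\ref{pointed} and the Hodge index argument of \cite{cs} and \cite{eno} settle the case $s_{g,h,n}\ge12(n-1)/(2n-1)$. Below this value, $\tR^2$ enters $K_f^2-s_{g,h,n}\chi_f$ with a positive coefficient, so it has to be bounded from below. If the fiber of $\widetilde\varphi$ is not a double covering of a curve of small genus, we use adjunction and the second multiplication map, in the spirit of Konno \cite{kon2} and Lu and Zuo \cite{lz} (\S2). Small values of $r/n$ need an additional argument (\S3). For double coverings, we distinguish whether or not the involution preserves the branch curve (\S4). If it does not, we apply to a dihedral covering the index argument behind Nori's weak Lefschetz theorem \cite{nori}. The proofs are completed in \S5, and some elementary estimates are verified in the Appendix.

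\section{Primitive cyclic covering fibrations}

Let $f$ be as in Theorem~\ref{main}. Let $\varphi\colon W\to B$ be the relatively minimal model of $\widetilde\varphi$, $\Gamma$ a general fiber, and $R\subset W$ the direct image of $\tR$. The subscripts $h$ and $v$ denote the horizontal and vertical parts of a divisor. Pull-backs by birational morphisms are omitted from the notation. We put
$$
K=K_\varphi,\quad \tK=K_{\widetilde\varphi},\quad \chi=\chi_\varphi,\quad \mu=\chi/h,\quad M=K-\mu\Gamma,\quad \tM=\tK-\mu\Gamma .
$$
The divisor $K$ is nef, and so is the bundle $\varphi_*\mathcal{O}(K)$ (\cite{fuj}). The slope inequality for $\varphi$ reads $M^2\ge0$, and this also holds for $h=1$.

The morphism $\tW\to W$ consists of $N$ blow-ups. Let $m_i$ be the multiplicity of the branch curve at the $i$-th center and put $k_i=[m_i/n]$. By \cite[Lemma 1.5]{eno}, we have $m_i\equiv0$ or $1$ modulo $n$, and the next branch curve is the total transform minus $nk_i$ times the exceptional curve. The value $m_i=1$ would create a double point, which is impossible for $n\ge3$. Blow-ups with $m_i=0$ can be omitted without changing $f$. Thus we assume that $k_i\ge1$ for all $i$. The centers are then exactly the singular points of the successive branch curves.

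Write $r=nm$, $p=(n-1)m$ and $s=s_{g,h,n}$. Then $2g-2=n(2h-2+p)$ and
$$
s=\frac{8(2h-2+p)}{4h+p},\qquad \lambda_{g,h,n}=\frac{12(2h-2+p)}{3(h-1)+(2n-1)m}.
$$
Both $g<g_0$ and $s<\lambda_{g,h,n}$ are equivalent to $(n+1)m<6(h+1)$. If $r\le4$, then $s\le4(g-1)/g$. By \cite[Theorem 2.1]{eno} and the slope inequality, it is enough to prove $K_f^2\ge s\chi_f$ under the assumption
\begin{equation}\label{range}
r\ge5,\qquad (n+1)m<6(h+1).
\end{equation}
We keep this assumption until Theorem~\ref{main} is proved. It implies $p\ge4$ and $4\le s<8$.

For real numbers $x,y$, put $\Psi(x,y)=\tM^2+x\tM\tR+y\tR^2$. Let $\varepsilon$ be the number of blow-ups in $\widetilde S\to S$. It is at least the number of vertical $(-n)$-curves in $\tR$, since each of them lies under a $(-1)$-curve. The standard formulae
$$
K_f^2=n(\tK+(n-1)\td)^2+\varepsilon,\qquad \chi_f=n\chi+\frac12\sum_{j=1}^{n-1}j\td(\tK+j\td)
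$$
give
\begin{equation}\label{basic}
K_f^2-s\chi_f=n\Psi(a,b)+\varepsilon,
\end{equation}
where
$$
a=\frac{(n-1)(8-s)}{4n},\qquad b=\frac{(n-1)\bigl(12(n-1)-(2n-1)s\bigr)}{12n^2}.
$$
Here we used the identity $sh=4h-4+ar$. Note that $0<a\le(n-1)/n$.

Put $v=\tK\tR-KR_h=KR_v+n\sum k_i$. Then
\begin{equation}\label{psi}
\Psi(x,y)=M^2+xMR_h+xv-N+y\tR^2,\qquad v\ge KR_v+nN,\qquad v\ge\tK\tR_v .
\end{equation}

\begin{lem}\label{adj}
$(1)$ A vertical component $C$ of $\tR$ satisfies $C^2\in n\mathbb{Z}_{<0}$ and $\tK C\ge-\frac{n-2}{n}C^2$.

\noindent
$(2)$ If $y\ge0$, then $\Psi(x+y,y)\ge M^2+xMR_h-yr\mu+\bigl(x-\frac{2y}{n-2}\bigr)v-N$.

\noindent
$(3)$ The divisor $\tK+j\td$ is nef for $1\le j\le n-2$.
\end{lem}

\begin{proof}
(1) We have $C^2=\tR C\in n\mathbb{Z}$. Since $C$ is disjoint from $\tR_h\ne0$, it does not support a whole fiber, so $C^2<0$. Now use $\tK C\ge-C^2-2$.

(2) A horizontal curve $C$ has $(\tK+C)C\ge0$. Hence $\tR^2\ge-KR_h-\frac{n}{n-2}v$ by (1), and we substitute this in \eqref{psi}.

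(3) For components of $\tR$, use (1) in the vertical case, and $\tK C\ge0$, $(\tK+C)C\ge0$ in the horizontal case. Any other curve $C$ has $\td C\ge0$. If moreover $\tK C<0$, then $C$ is a $(-1)$-curve contracted in $W$, and $\td C=k_i\ge1$ for some $i$.
\end{proof}

\begin{lem}\label{hodge}
Let $h\ge2$, and let $D$ be a $\mathbb{Q}$-divisor on a blow-up of $W$ with $D\Gamma>0$. Then $(h-1)D^2\le(D\Gamma)(MD)$.
\end{lem}

\begin{proof}
The class $(D\Gamma)M-(2h-2)D$ is orthogonal to $\Gamma$, so its square is non-positive by the Hodge index theorem. Expand it and use $M^2\ge0$.
\end{proof}

We need some more numerical notation. Put
$$
Q=4h+p,\qquad G=4(n-2)h+8n-4-(n^2-1)m,\qquad \alpha=a-b,\qquad \beta=\alpha-\frac{2b}{n-2}.
$$
Direct computation gives
\begin{equation}\label{ab}
\begin{gathered}
a=\frac{4(n-1)(h+1)}{nQ},\qquad b=\frac{(n-1)G}{3n^2Q},\\
\alpha=\frac{n^2-1}{12n^2}(12-s)=\frac{n^2-1}{n(2n-1)}+\frac{n+1}{2n-1}b .
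\end{gathered}
\end{equation}
Suppose that $b>0$, that is, $4\le s<12(n-1)/(2n-1)$. Then
\begin{equation}\label{easy}
\frac{1+b}2<\alpha\le1-\frac s{12}\le\frac23,\qquad b\le\frac{n-2}{3n}a,\qquad
\beta\ge\begin{cases}1/2&(n\ge4),\\ 4/9&(n=3).\end{cases}
\end{equation}
Indeed, all the terms are affine in $s$, and one checks the two end points. In particular $\beta v\ge N$, so Lemma~\ref{adj} (2) gives
\begin{equation}\label{suff}
\Psi(a,b)\ge M^2+\alpha MR_h-br\mu\qquad\text{if } b>0 .
\end{equation}

\begin{defn}
The triple $(h,n,m)$ is {\em special} in the following two cases:

(i) $m=2$, and one of $n\le4$, $h\le5$, $2h\le n$ holds;

(ii) $m=1$, and one of $n=5$, $h\le2$, $4h\le n$ holds.

\noindent
An integer $\gamma\ge0$ is {\em small} if $\gamma=0$ or $2\gamma+1<br$.
\end{defn}

The next lemma is proved in the Appendix.

\begin{lem}\label{num}
Assume that $b>0$ and that $(h,n,m)$ is not special. Then $h\ge3$ or $(h,n,m)=(2,3,3)$, and the following hold.

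\noindent
$(1)$ $br\le(h+2)/4$ and $\alpha(r-1)\ge3$.

\noindent
$(2)$ If $h\ge3$, then $br\le(1-\alpha)(h-2)$, except possibly when $m=1$, $h\le6$ and $(n-2)^2\ge4h$.

\noindent
$(3)$ We have $r<4h+4$, and $\eta=br/(4h+4-r)$ satisfies
$$
2\eta\le1-\alpha,\qquad \frac{h+1}{h-1}\eta\le\beta,\qquad \frac{4\eta}{n-2}\le n\beta-1 .
$$

\noindent
$(4)$ Let $\gamma$ be small. If $n\ge5$, then $bn^2(r+4\gamma-4)\le a(n-2)^2(h-1)$. If $n\le4$, then $m\ge3$ and $2bn^2(m+2\gamma-1)\le(n-2)(h-1)$.
\end{lem}

\section{Slope inequalities with a horizontal curve}

No covering appears in this section, and $R$ denotes any reduced horizontal curve of degree $r$ over $B$.

Let $D$ be a nef divisor on a fibered surface with general fiber $\Gamma$, and $\mathcal{E}$ the direct image of $\mathcal{O}(D)$ on $B$. Assume that $\mathcal{E}\ne0$ and that its largest Harder--Narasimhan slope $T$ is non-negative. Let $\mathcal{E}_t$ be the largest member of the Harder--Narasimhan filtration all of whose slopes are at least $t$. We denote its rank by $\rho(t)$ and its general fiber by $V_t\subset H^0(\Gamma,D|_\Gamma)$. Then $\deg\mathcal{E}\le\int_0^T\rho\,dt$, with equality if $\mathcal{E}$ is nef.

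For $0\le t\le T$, let $Z_t$ be the divisorial base locus of the relative linear system $\mathcal{E}_t$. Thus $d(t)=(D-Z_t)\Gamma$ is the degree of the moving part of $V_t$. The basis of Xiao's method \cite{xiao} is that $D-Z_t-t\Gamma$ is nef.

\begin{lem}\label{round}
There is a step function $\sigma$ on $[0,T]$ such that $0\le\sigma\le D\Gamma-d$ and
$$
D^2\ge\int_0^T(2d+\sigma)\,dt,\qquad DR\ge\int_0^T(r-\sigma)\,dt .
$$
\end{lem}

\begin{proof}
Let $\sigma(t)$ be the sum of $C\Gamma$ over the components $C$ of $R$ with $(D-t\Gamma)C<0$. The second inequality follows from this definition.

For $0\le t\le T$, take the Zariski decomposition $D-t\Gamma=P_t+N_t$. Recall that $N_t$ is the smallest effective $\mathbb{R}$-divisor for which $D-t\Gamma-N_t$ is nef. Hence $N_0=0$, $N_t\le Z_t$, and the coefficient $\nu_C(t)$ of a curve $C$ in $N_t$ is convex and non-decreasing in $t$. If $(D-t\Gamma)C<0$, then $\nu_C(t)>0$. This gives $\sigma\le Z_t\Gamma=D\Gamma-d$.

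For $t<t'$ we have
$$
P_t^2-P_{t'}^2=(P_t+P_{t'})\bigl((t'-t)\Gamma+N_{t'}-N_t\bigr)\ge(t'-t)(P_t+P_{t'})\Gamma .
$$
Passing to Riemann sums, and using that $Z_t$ is integral, we get
$$
D^2\ge2\int_0^TP_t\Gamma\,dt\ge\int_0^T2d\,dt+2\sum_{C\subset R}C\Gamma\int_0^T(\lceil\nu_C\rceil-\nu_C)\,dt .
$$
Let $k\ge0$ be an integer. On the interval where $k<\nu_C\le k+1$, the convex function $\nu_C$ lies below its chord, so its mean value is at most $k+1/2$. Therefore the last integral is at least half the length of $\{\nu_C>0\}$. This proves the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointed}]
Take $D=K$. Clifford's theorem gives $d\ge2\rho-2$. Adding the two inequalities of Lemma~\ref{round}, we obtain $K^2+KR\ge4\chi+(r-4)T$. Since $T\ge\mu$, the theorem follows.
\end{proof}

In the rest of the section, $D=K$ and $\Gamma$ is non-hyperelliptic of genus $h\ge3$. Let $\tau\ge0$ be the largest $t$ such that $V_t$ maps $\Gamma$ birationally onto its image. Put $e(t)=\rho(t)-2$ for $t\le\tau$, and $e(t)=2$ for $t>\tau$.

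\begin{lem}\label{second}
$K^2\ge\int_0^T(4\rho-4+e)\,dt$.
\end{lem}

\begin{proof}
The bundle $\mathcal{F}=\varphi_*\mathcal{O}(2K)$ is nef of degree $K^2+\chi$, and multiplication sends $\mathcal{E}_t\otimes\mathcal{E}_{t'}$ into $\mathcal{F}_{t+t'}$. For $t\le\tau$, Castelnuovo's estimate $\dim(V_t\cdot V_t)\ge3\rho(t)-3$ (\cite[III.2]{acgh}) gives $\operatorname{rk}\mathcal{F}_{2t}\ge3\rho(t)-3$.

Let $\tau<t\le T$. Take a general $u\in V_\tau$, and let $Z$ be the moving part of its divisor. It consists of $d(\tau)\ge2\rho(\tau)-2\ge2\rho(t)$ distinct points. Since $u\notin V_t$, the restriction of $V_t$ to $Z$ is injective. As $u$ varies, the monodromy group of $Z$ is the full symmetric group (\cite[III.1]{acgh}). Hence any $\rho(t)$ points of $Z$ impose independent conditions on $V_t$. It follows that any $2\rho(t)-1$ points of $Z$ impose independent conditions on $V_t\cdot V_t$. On the other hand, $uV_{2t-\tau}$ vanishes on $Z$. Thus
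$$
\operatorname{rk}\mathcal{F}_{2t}\ge2\rho(t)-1+\rho(2t-\tau).
$$
Therefore $K^2+\chi\ge2\int_0^T\operatorname{rk}\mathcal{F}_{2t}\,dt\ge\int_0^\tau(6\rho-6)\,dt+\int_\tau^T(5\rho-2)\,dt$. Subtract $\chi=\int_0^T\rho\,dt$.
\end{proof}

\begin{prop}\label{nondouble}
Let $1/2\le w\le1$, $w(r-1)\ge3$ and $\theta\le(1-w)(h-2)$. Assume that $\Gamma$ is non-hyperelliptic and is not a double covering of a curve of genus $\gamma$ with $2\gamma+1<\theta$. Then $M^2+wMR\ge\theta\mu$.
\end{prop}

\begin{proof}
Put $c=d-2\rho+2\ge0$ and $\phi=2wc+(1-w)e$. Lemmas~\ref{round} and \ref{second}, taken with weights $w$ and $1-w$, give
$$
K^2+wKR\ge\int_0^T(4\rho-4+wr+\phi)\,dt .
$$
So it suffices to show that $\phi\ge(4-wr)(1-\rho/h)+\theta\rho/h$ for every $t$. Since $4-wr\le1-w$ and $\phi\ge(1-w)(2c+e)$, this holds if $\phi\ge\max\{1,\theta\}$, or if
\begin{equation}\label{pt}
2c+e\ge1+(h-3)\rho/h .
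\end{equation}
The right hand side of \eqref{pt} is at most $\min\{\rho+1,h-2\}$.

Let $t>\tau$. If $c\ge\rho-1$, then $2c+e\ge2\rho$ and \eqref{pt} holds. Otherwise, $V_t$ maps $\Gamma$ with degree two onto a curve of geometric genus $\gamma\ge1$, and the induced series on its normalization is non-special by Clifford's theorem. Then $c\ge2\gamma$, so $\phi\ge2\gamma+1\ge\max\{1,\theta\}$.

Let $t\le\tau$. If $c\ge2$, then \eqref{pt} is clear, so let $c\le1$. Castelnuovo's estimate gives $3\rho-3\le\max\{2d-h+1,\,d+1\}$. If $3\rho-3\le2d-h+1$, then $2c+e\ge h-2$. If $3\rho-3\le d+1$, then $\rho=3$, $c=1$ and $d=5$. In this case $h\le6$, and \eqref{pt} holds again.
\end{proof}

\section{The cases $b\le0$ and $m\le2$}

We return to the situation of \S1. By Theorem~\ref{pointed}, $M^2\ge0$ and \eqref{psi}, we have
\begin{equation}\label{cone}
M^2+xMR\ge M^2+xMR_h\ge0\quad(0\le x\le1),\qquad \Psi(x,0)\ge0\quad(1/n\le x\le1).
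\end{equation}

\begin{prop}\label{bneg}
If $b\le0$, then $\Psi(a,b)\ge0$.
\end{prop}

\begin{proof}
If $h=1$, then \eqref{range} gives $G>0$. Hence $h\ge2$. Put $x=a+br/(h-1)\le1$. By \eqref{ab} and \eqref{range},
$$
(h-1)x=\frac{n-1}{3nQ}(2h-2+p)\bigl(6h+6-(n+1)m\bigr)>0 .
$$
Lemma~\ref{hodge} for $D=R$ gives
$$
\Psi(a,b)\ge M^2+xMR+\sum_i(ank_i-bn^2k_i^2-1).
$$
Each summand is at least $an-bn^2-1=(n-2)\bigl((n-1)s/6-(n-2)\bigr)$, which is positive because $s\ge12(n-1)/(2n-1)$. We conclude by \eqref{cone}.
\end{proof}

\begin{lem}\label{degtwo}
Let $m\le2$. Then $\Psi(1,\,2(r-2)/r^2)\ge0$. If $(r-2)^2\ge4h$, then also $\Psi(1+2/r,\,2/r)\ge0$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{round} to $\tR_h$ and $D=\tK+(2/m)\td$, which is nef by Lemma~\ref{adj} (3). We have $D\Gamma=2h$, and $\deg\mathcal{E}\ge\chi+D\tR/r\ge0$ by the Riemann--Roch theorem. Put $k=2h-d$. Clifford's inequality is valid in degree at most $2h$, so $\rho\le h+1-k/2$.

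Let $w=0$ if $r\ge2h+2$, and $w=(2h+2-r)/(2h-2)$ otherwise. Then $0\le w\le1$ and $4hw+r\ge(1+w)(2h+2)$, with equality if $w>0$. Since $\sigma\le k$,
$$
w(2d+\sigma)+r-\sigma\ge4hw+r-(1+w)k\ge\frac{4hw+r}{h+1}\rho .
$$
Integrating, we get
$$
wD^2+D\tR\ge\frac{4hw+r}{h+1}\Bigl(\chi+\frac{D\tR}r\Bigr).
$$
Put $X=\tM\tR+\frac2r\tR^2$. Then $D\tR=r\mu+X$ and $D^2=4h\mu+\Psi(2/r,0)+\frac2rX$. In both cases, the last inequality therefore amounts to
$$
w\Psi(2/r,0)+(1-2/r)X\ge0 .
$$
Since $\Psi(2/r,0)\ge0$ by \eqref{cone}, we may increase $w$ here. Replacing it by $1$ gives the first assertion. If $(r-2)^2\ge4h$, then $w\le1-2/r$, and we obtain the second.
\end{proof}

\begin{prop}\label{special}
Assume $b>0$. Then $\Psi(a,b)\ge0$ in each of the following cases.

\noindent
$(1)$ The triple $(h,n,m)$ is special.

\noindent
$(2)$ $m=1$, $3\le h\le6$, $(n-2)^2\ge4h$, and $\Gamma$ is non-hyperelliptic.
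\end{prop}

\begin{proof}
The affine function $\Psi$ is non-negative on the triangle with vertices $(1/n,0)$, $(1,0)$ and $(1,2(r-2)/r^2)$. For $m=2$, the point $(a,b)$ lies in this triangle if $nb\le a-1/n$. By \eqref{ab}, this means $2h(n-4)\le(n-1)(n-2)$, which is true for special triples. For $m=1$ and $n=5$, the point $(a,b)=(4/5,4/25)$ also lies in the triangle.

In all the remaining cases we have $m=1$, $n\ge6$ and $(n-2)^2\ge4h$. For $0<\kappa\le1/2$, subtracting $\kappa\Psi(1+2/n,2/n)\ge0$ gives
\begin{equation}\label{kappa}
\Psi(a,b)\ge(1-\kappa)\Psi(x+y,y),\qquad x=\frac{\alpha-\kappa}{1-\kappa},\quad y=\frac{bn-2\kappa}{n(1-\kappa)} .
\end{equation}
If $bn\le1$, take $\kappa=bn/2$. Then $y=0$, and $1/n\le x\le1$ because $\alpha>1/2+\kappa/n$. So \eqref{cone} applies. By \eqref{ab}, the condition $bn\le1$ is equivalent to
$$
4h\le n+\frac{6n-3}{n^2-6n+2}.
$$
It holds if $4h\le n$, if $h\le2$, or if $n=6$ and $h\le4$. This proves (1). In (2), we may now assume that the triple is not special, that $n\ge7$, and that $1<bn\le(h+2)/4$ (Lemma~\ref{num} (1)).

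If $h=6$, take $\kappa=2\alpha-1$ in \eqref{kappa}. Then $x=1/2$ and $0<yn\le2$, so $x-2y/(n-2)\ge1/n$. Lemma~\ref{adj} (2) gives $\Psi(x+y,y)\ge M^2+\frac12MR_h-2\mu$. This is non-negative by Proposition~\ref{nondouble} with $w=1/2$ and $\theta=2$.

If $h\le5$, take $\kappa=1/2$. Then $x=2\alpha-1>b=1/n+y/2$. Lemma~\ref{adj} (2) and Theorem~\ref{pointed} give
$$
\Psi(a,b)\ge(1-\alpha)M^2-(bn-1)\mu\ge(1-\alpha)M^2-\frac{h-2}4\mu .
$$
A relatively minimal non-hyperelliptic fibration of genus $3$, $4$, $5$ has slope at least $3$, $24/7$, $40/11$, respectively (\cite{kon1}, \cite{kon2}). Hence $M^2\ge\frac8{11}(h-2)\mu$. Since $p\ge6$ and $h\le5$, we also have $1-\alpha\ge s/12\ge14/39$. As $\frac{14}{39}\cdot\frac8{11}>\frac14$, the proof is complete.
\end{proof}

\section{Coverings of a fibration with an involution}

Throughout this section, we assume that $b>0$, that $(h,n,m)$ is not special, and that $\Gamma$ is a double covering of a curve of small genus $\gamma$. We show that $K_f^2\ge s\chi_f$.

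By Lemma~\ref{num}, we have $h\ge2$, and $h>8\gamma+2$ if $\gamma\ge1$. In particular $h>4\gamma+1$. Hence the involution of $\Gamma$ with quotient of genus $\gamma$ is unique, and it extends to an involution $\iota$ of $W$ over $B$ (\cite[\S1]{cs}). Its fixed locus consists of a smooth curve $F$ and $\varepsilon_0$ isolated points. Let $\widehat W$ be the blow-up of $W$ at these points, and $\pi\colon\widehat W\to Y=\widehat W/\iota$ the quotient map.

The surface $Y$ is smooth and has a fibration of genus $\gamma$ over $B$. Let $\Gamma_Y$ be its fiber, $L$ its relative canonical divisor, and $\chi_Y$ the degree of the direct image of $\mathcal{O}(L)$. The formulae for double coverings give
\begin{equation}\label{dc}
\pi^*L=K-F,\qquad KF=4\chi-8\chi_Y+\varepsilon_0,\qquad M\pi^*L=M^2+8\chi_Y-4\gamma\mu-\varepsilon_0 .
\end{equation}

The divisor $H=\pi_*K$ is nef, with $H^2=2K^2$ and $H\Gamma_Y=2h-2$. Contract $Y$ to a relatively minimal model with relative canonical divisor $L_0$. Then $L=L_0+\sum\bE_i$, where $\bE_i$ is the total transform of the $i$-th exceptional curve $E_i$. Put $h_i=H\bE_i\ge0$ and $\Sigma=\varepsilon_0+\sum h_i$.

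When $\gamma=0$, we choose the contraction so that $h_i\le h-1$ for all $i$. This is possible because a reducible fiber of a ruling contains two $(-1)$-curves or a multiple one. In this case, we can write
\begin{equation}\label{Hclass}
H\equiv-(h-1)L_0+2u\Gamma_Y-\sum h_i\bE_i,\qquad 8(h-1)(u-\mu)=2M^2+\sum h_i^2 ,
\end{equation}
where the second equation comes from $H^2=2K^2$. In particular $u\ge\mu$.

\begin{lem}\label{sigma}
$(1)$ If $\gamma=0$, then $\chi_Y=0$ and $\Sigma\le\frac{2h}{h-1}M^2$.

\noindent
$(2)$ If $\gamma\ge1$ and $2\chi_Y\le\gamma\mu$, then $\Sigma+16\chi_Y\le M^2$.

\noindent
$(3)$ If $\gamma\ge1$ and $2\chi_Y>\gamma\mu$, then $\Psi(a,b)\ge0$.
\end{lem}

\begin{proof}
If $\gamma=0$, then $M\pi^*L=\sum h_i-4(u-\mu)$. By \eqref{dc} and \eqref{Hclass},
$$
\frac h{h-1}M^2=\varepsilon_0+\sum h_i\Bigl(1-\frac{h_i}{2h-2}\Bigr)\ge\frac\Sigma2 .
$$

If $\gamma\ge1$, then $M\pi^*L_0\ge2(h-1)\chi_Y/\gamma$. For $\gamma=1$ this follows from the canonical bundle formula. For $\gamma\ge2$ it follows from Lemma~\ref{hodge} and the slope inequality for $L_0$. Hence \eqref{dc} gives
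$$
M^2\ge\Sigma+4\gamma\mu+(2h-2-8\gamma)\chi_Y/\gamma .
$$
Since $h>8\gamma+2$, we get (2). In case (3), we get $M^2\ge(h-1)\mu$, and $h\ge11$. Then
$$
M^2+\alpha MR_h\ge(1-\alpha)M^2\ge\frac{h-1}3\mu\ge br\mu
$$
by \eqref{cone}, \eqref{easy} and Lemma~\ref{num} (1). Now apply \eqref{suff}.
\end{proof}

From now on we may assume $2\chi_Y\le\gamma\mu$, so that
\begin{equation}\label{ML}
M\pi^*L\le M^2 .
\end{equation}

\medskip

We first consider the case $\iota(R)\ne R$. Let $\hR$ be obtained from the total transform of $R$ on $\widehat W$ by reducing its coefficients modulo $n$. All multiplicities of $R$ are $0$ or $1$ modulo $n$, so $\hR$ is reduced. It is divisible by $n$ in the Picard group. Put $\oR=\pi_*\hR$, and let $I$ be the set of indices $i$ such that $h_i=0$ and $\bE_i$ is disjoint from $\oR$.

\begin{lem}\label{nori}
If $\iota(R)\ne R$, then $F^2+2\#I\le F\hR$.
\end{lem}

\begin{proof}
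For $i\in I$, we have $F\pi^*\bE_i=h_i+2=2$ by \eqref{dc}. Hence $\pi^{-1}(\bE_i)$ meets $F$ and is connected. Its components are orthogonal to $K$, so it is obtained from a configuration of $(-2)$-curves of type $A$, $D$ or $E$ by blowing up points. Thus each connected component of $\bigcup_{i\in I}\pi^{-1}(\bE_i)$ is $\iota$-invariant and simply connected. We call these components {\em trees}. They are disjoint from $\hR\cup\iota(\hR)$.

Let $F'$ be the sum of the components of $F$ not contained in $\hR$. Since $F$ is smooth, $F'^2-F'\hR\ge F^2-F\hR$. By at most $F'\hR$ blow-ups at their common points, we make the proper transform $F''$ of $F'$ disjoint from that of $\hR$. The centers are fixed by $\iota$, so $\iota$ acts on the resulting surface $W'$ and preserves each exceptional curve. The effective divisor $D=F''+\sum_{i\in I}\pi^*\bE_i$ satisfies
$$
D^2\ge F'^2-F'\hR+2\#I .
$$
It remains to show that $D^2\le0$.

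Choose a rational function $\phi$ on $\widehat W$ whose divisor is congruent to $\hR$ modulo $n$, and put $\psi=\phi/\iota^*\phi$. Let $X$ be the normalization of $W'$ in the extension $\xi^n=\psi$. This extension has degree $n$, because $\hR-\iota(\hR)$ has a coefficient equal to $1$. Since $\iota^*\psi=1/\psi$, the function $\psi$ has order zero along every $\iota$-invariant irreducible curve. So $X\to W'$ is branched only over the proper transform of $\hR\cup\iota(\hR)$, and it is \'etale near $D$.

The $n$ lifts of $\iota$ to $X$ are $\iota_\zeta\colon\xi\mapsto\zeta/\xi$ with $\zeta^n=1$. Each connected component of the inverse image of $F''$ is fixed pointwise by exactly one $\iota_\zeta$. The inverse image of a tree consists of $n$ disjoint copies, each of which is preserved by exactly one $\iota_\zeta$. Pieces which meet have the same $\zeta$. Hence the pull-back of $D$ is a sum $\sum_\zeta D_\zeta$ of divisors with disjoint supports.

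Let $\omega$ be a primitive $n$-th root of unity. A generator of the covering group carries $D_\zeta$ to $D_{\omega^2\zeta}$, and $\omega^2\ne1$ since $n\ge3$. If $D_\zeta^2>0$, a resolution of $X$ would contain two disjoint divisors of positive self-intersection. This contradicts the Hodge index theorem. Thus $nD^2=\sum D_\zeta^2\le0$.
\end{proof}

\begin{prop}\label{noninv}
If $\iota(R)\ne R$, then $\Psi(a,b)\ge0$.
\end{prop}

\begin{proof}
We count the indices outside $I$. The coefficients of $\oR$ are at most $2$, so $\oR\bE_i\ge-2$. This number is divisible by $n\ge3$, hence it is non-negative. Suppose that $\oR\bE_i=0$ and that the proper transform of $E_i$ is not a component of $\oR$. Then the image of $\oR$ misses $E_i$. The inequalities $\oR\bE_j\ge0$ show inductively that no later exceptional curve over $E_i$ belongs to $\oR$, so $\oR$ is disjoint from $\bE_i$.

Let $C_1,\dots,C_{\varepsilon_0}\subset Y$ be the $(-2)$-curves coming from the isolated fixed points. By the above, each $i\notin I$ satisfies one of the following.

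(a) $h_i\ge2$.

(b) $h_i=1$.

(c) $h_i=0$, and the proper transform of $E_i$ is one of the $C_k$.

(d) $h_i=0$, and the proper transform of $E_i$ is the image of a vertical $(-2)$-curve in $R$.

(e) $h_i=0$ and $\oR\bE_i\ge3$.

\noindent
Let $N_a,\dots,N_e$ be the numbers of such indices.

The divisor $H+\sum C_k=\pi_*K_{\widehat W/B}$ is divisible by $2$. So in cases (b) and (c), we have $C_k\bE_i\ne0$ for some $k$. The image of $C_k$ in the relatively minimal model has non-positive self-intersection, whence $\sum_i(C_k\bE_i)^2\le2$. Thus $N_b+N_c\le2\varepsilon_0$. Since also $N_c\le\varepsilon_0$, we obtain
$$
2(N_a+N_b+N_c)-2\varepsilon_0\le2N_a+N_b+N_c\le\Sigma .
$$
By Lemma~\ref{adj} (1), a vertical $(-2)$-curve in $R$ is blown up at least $n-2$ times in $\tW\to W$. No point lies on three such curves, so $N_d\le2N/(n-2)$.

By \eqref{dc} and $L_0^2\ge0$, we have
$$
F^2=(4h+4)\mu-M^2-16\chi_Y+2\varepsilon_0+2L^2,\qquad L^2+\#I\ge-(N_a+\dots+N_e).
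$$
Since $F\hR=KR-L\oR$, Lemma~\ref{nori} yields
$$
(4h+4-r)\mu\le M^2+MR+\Sigma+16\chi_Y+(2N_e-L\oR)+\frac{4N}{n-2}.
$$
If $\gamma\ge1$, then $L_0$ is nef and $L\oR\ge2N_e$. If $\gamma=0$, then \eqref{Hclass} gives
$$
(h-1)L+H\equiv2u\Gamma_Y+\sum(h-1-h_i)\bE_i .
$$
Intersecting with $\oR$, and using $H\oR=2KR$ and $u\ge\mu$, we get $2N_e-L\oR\le\frac2{h-1}MR$. In either case, Lemma~\ref{sigma} and \eqref{cone} give
$$
(4h+4-r)\mu\le2M^2+\frac{h+1}{h-1}(M^2+MR)+\frac{4N}{n-2}.
$$

Multiply this by the number $\eta$ of Lemma~\ref{num} (3), so that the left hand side becomes $br\mu$. Put $\eta'=\frac{h+1}{h-1}\eta$. By Lemma~\ref{adj} (2) and \eqref{psi},
\begin{align*}
\Psi(a,b)\ge{}&(1-\alpha-2\eta)M^2+(\alpha-\eta')(M^2+MR_h)\\
&+(\beta-\eta')KR_v+\Bigl(n\beta-1-\frac{4\eta}{n-2}\Bigr)N .
\end{align*}
All four terms are non-negative by Lemma~\ref{num} (3).
\end{proof}

For the case $\iota(R)=R$, we need a general fact on adjoint divisors.

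\begin{lem}\label{adjoint}
Let $Y\to B$ be any fibration of genus $\gamma$ with relative canonical divisor $L$. Let $\fe$ be a divisor of degree $m>0$ on the fibers, some positive multiple of which is effective. Assume that $z=\fe(L+\fe)>0$. Then $q=2\gamma-2+m$ is non-negative, and there is an effective vertical divisor $Z$ such that $P=L+\fe-Z$ satisfies $(q+1)P^2\ge qz$. If $L+\fe$ is relatively nef, one can take $Z=0$.
\end{lem}

\begin{proof}
Take a contraction to a relatively minimal model, and put $l_i=\fe\bE_i$. If $\gamma=0$ and $l_i>m/2$, replace $\bE_i$ by its complement in the fiber containing it. The new $\bE_i$ are still effective and mutually orthogonal, with $\bE_i^2=L\bE_i=-1$. So we may assume $l_i\le m/2$ when $\gamma=0$. Put
$$
L_0=L-\sum\bE_i,\qquad \fe_0=\fe+\sum l_i\bE_i,\qquad Z=\sum_{l_i\le0}(1-l_i)\bE_i .
$$
Since $(L+\fe)\bE_i=l_i-1$, we have $Z=0$ if $L+\fe$ is relatively nef. In general,
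$$
z=\fe_0(L_0+\fe_0)-\sum l_i(l_i-1),\qquad P^2=(L_0+\fe_0)^2-\sum_{l_i\ge1}(l_i-1)^2 .
$$
If $\gamma\ge1$, then $L_0$ is nef, and $P^2\ge z$. If $\gamma=0$, then $L_0^2=0$ and $\fe_0\equiv-\frac m2L_0+l\Gamma_Y$ for some $l$. Hence $\fe_0(L_0+\fe_0)=2(m-1)l$ and $(L_0+\fe_0)^2=2(m-2)l$. Thus $z>0$ forces $m\ge2$, and
$$
(m-1)P^2-(m-2)z\ge\sum_{l_i\ge1}(l_i-1)(m-1-l_i)\ge0 ,
$$
as required.
\end{proof}

\begin{prop}\label{inv}
If $\iota(R)=R$, then $\Psi(a,b)+\varepsilon/n\ge0$.
\end{prop}

\begin{proof}
The blow-ups in $\tW\to W$ are determined by $R$. So $\iota$ lifts to $\tW$ and preserves $\tR$. Let $\widetilde F$ be its fixed curve, and put $\Lambda=\tK-\widetilde F$. In this proof, $\pi$ and $Y$ refer to the quotient of the blow-up of $\tW$ at the isolated fixed points. Then $\pi^*L=\Lambda$, and \eqref{ML} remains valid because $M\Lambda=M(K-F)$. Put $\fe=\pi_*\td$ and $z=\fe(L+\fe)$. We have $\fe\Gamma_Y=m$, $\pi^*\fe\equiv\frac2n\tR$ and
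\begin{equation}\label{z}
nz=\Bigl(\Lambda+\frac2n\tR\Bigr)\tR=(\Lambda+\tR)\tR-\frac{n-2}n\tR^2 .
\end{equation}
Moreover, if $L+\fe-P$ is effective and vertical, then
\begin{equation}\label{MP}
M\pi^*P\le M^2+\frac2nMR .
\end{equation}

Let $C$ be a component of $\tR$. We estimate $(\Lambda+\tR)C=(\Lambda+C)C$ in three cases.

\begin{itemize}
\item If $C\subset\widetilde F$, it equals $\tK C\ge0$.
\item If $\iota(C)\ne C$, then $C$ misses $\widetilde F$, and it equals $(\tK+C)C$.
\item If $\iota$ induces a non-trivial involution on $C$, then $\widetilde F$ meets $C$ transversally at fixed points of $\iota|_C$. We apply the Hurwitz formula to $C\to C/\iota$. Also $\Lambda C=L\cdot\pi_*C$ is even in this case.
\end{itemize}
It follows that $(\Lambda+\tR)C\ge0$ if $C$ is horizontal. If $C$ is vertical, then
\begin{equation}\label{vert}
(\Lambda+\tR)C\ge-2,\quad\text{or}\quad (\Lambda+\tR)C\ge-4\ \text{ and }\ \Lambda C\in2\mathbb{Z}.
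\end{equation}

\smallskip

{\em The case $n\ge5$.} We claim that
\begin{equation}\label{claim}
-b\tR_h^2\le a\Bigl(M^2+MR_h+\frac2nKR_v\Bigr).
\end{equation}
By \eqref{cone}, we may assume $\tR_h^2<0$. For a vertical component $C$ of $\tR$, \eqref{vert} and $C^2\in n\mathbb{Z}_{<0}$ show that $(\Lambda+\frac2n\tR)C$ is positive, or else is an even integer not less than $-1$. Hence $L+\fe$ has non-negative degree on every vertical component of $\pi_*\tR$. Furthermore,
$$
nz\ge\Bigl(\Lambda+\frac2n\tR\Bigr)\tR_h\ge-\frac{n-2}n\tR_h^2>0 .
$$
In particular $(L+\fe)\Gamma_Y\ge0$ by Lemma~\ref{adjoint}.

Contract vertical $(-1)$-curves disjoint from $\pi_*\tR$ as long as possible. On the resulting surface, $\fe$ has positive degree on each vertical $(-1)$-curve, so the adjoint divisor of $\fe$ is relatively nef. Let $P$ be its pull-back to $Y$. Then $P^2\ge0$ by Lemma~\ref{adjoint}, and $\pi^*P\cdot\tR_h=(\Lambda+\frac2n\tR)\tR_h$. Therefore $D=\pi^*P+\frac{n-2}n\tR_h$ satisfies
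$$
D^2\ge-\Bigl(\frac{n-2}n\Bigr)^2\tR_h^2,\qquad D\Gamma=r+4\gamma-4,\qquad MD\le M^2+MR_h+\frac2nKR_v ,
$$
where the last inequality comes from \eqref{MP}. Now \eqref{claim} follows from Lemmas~\ref{hodge} and \ref{num} (4).

Since $\tR_v^2\ge-\frac n{n-2}v$, we conclude from \eqref{psi}, \eqref{claim} and $\beta\ge1/2$ that
$$
\Psi(a,b)\ge(1-a)M^2+\beta v-N-\frac{2a}nKR_v\ge0 .
$$

\smallskip

{\em The case $n\le4$.} Here $m\ge3$. We have
$$
z\le\frac{m+2\gamma-1}{h-1}\Bigl(M^2+\frac2nMR\Bigr).
$$
For $z\le0$ this follows from \eqref{cone}. For $z>0$, take $P$ as in Lemma~\ref{adjoint}, apply Lemma~\ref{hodge} to $\pi^*P$, and use \eqref{MP}. By Lemma~\ref{num} (4), we get $\frac{bn^2}{n-2}z\le\frac12M^2+\frac1nMR$.

For a vertical component $C$ of $\tR$, put $\omega_C=4$ if $\tK C$ is even, and $\omega_C=3$ if it is odd. Since $\tK C\equiv C^2$ modulo $2$, \eqref{vert} gives $(\Lambda+\tR)C\ge-\omega_C$. We substitute \eqref{z} in \eqref{psi} and use $bn/(n-2)\le a/3$. The result is
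$$
\Psi(a,b)\ge\frac12M^2+\Bigl(a-\frac1n\Bigr)MR_h+\sum_{C\subset\tR_v}\Bigl(\Bigl(a-\frac1n\Bigr)\tK C-\frac a3\omega_C\Bigr).
$$
As $0\le a-1/n\le1/2$, the first two terms have non-negative sum by \eqref{cone}. Since $a>1/2$, the term of $C$ is non-negative when $\tK C\ge3$. If $\tK C\le2$, then $C$ is a $(-n)$-curve. Its term is $-1/3$ for $n=3$ and $2a/3-1/2$ for $n=4$, hence at least $-1/n$. There are at most $\varepsilon$ such curves, and the proposition follows.
\end{proof}

\section{Lower bound of the slope}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{basic}, we must show that $\Psi(a,b)+\varepsilon/n\ge0$ under \eqref{range}. By Propositions~\ref{bneg} and \ref{special} (1), we may assume that $b>0$ and that $(h,n,m)$ is not special.

If $\Gamma$ is a double covering of a curve of small genus, the assertion follows from Lemma~\ref{sigma} (3) and Propositions~\ref{noninv} and \ref{inv}. Otherwise $\Gamma$ is non-hyperelliptic and $h\ge3$. The exceptional case of Lemma~\ref{num} (2) is covered by Proposition~\ref{special} (2). In all other cases, Lemma~\ref{num} (1) and (2) allow us to apply Proposition~\ref{nondouble} to $R_h$ with $w=\alpha$ and $\theta=br$. Then \eqref{suff} gives $\Psi(a,b)\ge0$.
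\end{proof}

The following two examples prove Theorem~\ref{sharp}. In both, $R$ is smooth and horizontal and $K$ is nef. Hence $\tW=W$, $\varepsilon=0$ and $\chi_f\ge n\chi$. Note that \eqref{basic} does not depend on the assumption \eqref{range}.

\begin{exa}
Let $m$ be even. We adapt a construction of Barja for $n=2$ (see \cite[Example 4.2]{cs}). Let $\pi\colon W\to\mathbb{P}^1\times\mathbb{P}^1$ be the double covering branched along a smooth curve of bidegree $(2h+2,2)$, fibered in genus $h$ over $B=\mathbb{P}^1$. Let $C$ be the class of a constant section. Then $K\sim(h-1)\pi^*C+\Gamma$ and $\chi=h$.

Let $R$ be the inverse image of $r/2$ general constant sections. It is smooth, and $R\sim n\cdot\frac m2\pi^*C$. Both $M$ and $R$ are multiples of $\pi^*C$, so $M^2=MR=R^2=0$. Hence the associated fibration has slope $s_{g,h,n}$. For $r\ge4$, equality also holds in Theorem~\ref{pointed}.
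\end{exa}

\begin{exa}
Let $m$ be odd, and put $j=[\sqrt h]$. Let $Y$ be the blow-up of $\mathbb{P}^1\times\mathbb{P}^1$ at $2n$ points of a constant section, and $C_0$ the proper transform of that section. With $C$ as above, put $C'=C_0+2n\Gamma_Y$. The systems $|C|$ and $|C'|$ are free and orthogonal to $C_0$, and $CC'=C'^2=2n$.

Let $\pi\colon W\to Y$ be the double covering branched along $C_0$ and a general member of $|(2h+2-2j)C+(2j-1)C'|$. Then
$$
K\sim\pi^*\bigl((h-j)C+(j-1)C'+n\Gamma_Y\bigr),\qquad \chi=n\bigl(h(2j-1)-j(j-1)\bigr)\ge nhj .
$$
It follows that
$$
M^2=4n(j-1)(1-j/h),\qquad M\pi^*C=2nj(j-1)/h\le2n,\qquad M\pi^*C'\le4nh .
$$

Write $\pi^*C_0=2A$, so that $\pi^*C'\sim2A+2n\Gamma$. Take the inverse image of a general member of $|\frac{n(m-1)}2C+[\frac n2]C'|$, add $A$ if $n$ is odd, and call the result $R$. This curve is smooth, has degree $r$ over $B$, and is divisible by $n$ in $\mathrm{Pic}(W)$. It satisfies $MR\le nr+2n^2h$ and $|R^2|\le2n^2r$.

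Since $g<g_0$, we have $r<12h$. The numbers $a>0$ and $b$ are bounded by an absolute constant. So $\Psi(a,b)$ is at most an absolute constant times $n^2h$, while $\chi_f\ge n^2hj$. By \eqref{basic}, the slope is at most $s_{g,h,n}+cn/\sqrt h$ for an absolute constant $c$.
\end{exa}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{num}]
We have $G>0$. If $2h<n$, this gives $(n^2-1)m<2n(n+1)$, so $m\le2$. Since the triple is not special, one of the following holds:
\begin{itemize}
\item $m\ge3$ and $2h\ge n$;
\item $m=2$, $n\ge5$, $h\ge6$ and $2h>n$;
\item $m=1$, $h\ge3$ and $6\le n<4h$.
\end{itemize}
If $h\le2$, then $h=2$ and $m\ge3$, and $G=16n-20-(n^2-1)m>0$ forces $n=m=3$.

Put $U=p(8h+4+p)/n$. By \eqref{ab} and \eqref{easy},
$$
3Qbr=pG/n=p(4h+8-p)-U,\qquad 3Q(1-\alpha)\ge2(2h-2+p).
$$
From $n\le p+1$ and $p\ge4$, we get $U\ge p+6h$.

\smallskip

(1) The first inequality follows from $4p^2-(13h+22)p+12h^2+48h\ge0$. This holds because the discriminant in $p$ is $-(h-2)(23h+242)\le0$. The second is clear for $r\ge7$. Otherwise $r=n=6$, and $\alpha=\frac{35(8h+9)}{108(4h+5)}>\frac35$.

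\smallskip

(2) It suffices to check that
$$
p(2h+12-p)-U\le4(h-1)(h-2).
$$
Since $U\ge p+6h$ and $p$ is an integer, the left hand side is at most $h^2+5h+30$. This settles $h\ge7$. If $m\ge3$, then $U\ge2(8h+4+p)$ and the left hand side is at most $h^2-6h+17$. This settles $m\ge3$, $h\ge3$. If $m=2$ and $h=6$, then $U\ge80$ and $p(24-p)\le144$, which is enough. There remain $m=1$, $n=6$, $h=5,6$, where the inequality is checked by substituting $p=5$.

\smallskip

(3) Put $e=4h+4-r$. If $m\ge2$, then $2h\ge n$ gives
$$
(n^2-1)e-nG=4(2n-1)h-4(n^2-n+1)>0 .
$$
Hence $e>G/n>0$ and $3Q\eta\le p$, so $2\eta\le1-\alpha$. If $m=1$, then $e\ge5$ and $G=(n-2)e+2n+5$. In this case $2\eta\le1-\alpha$ follows from
$$
2(n-1)\Bigl(n-2+\frac{2n+5}e\Bigr)\le n(3n-10+e).
$$
It is enough to verify this for $e=5$, where it reads $n^2-n-10\ge0$.

If $n\ge4$, the other two inequalities follow from $\eta\le1/4$, $h\ge3$ and $\beta\ge1/2$. If $n=3$, then $3\le m\le2h$, and
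$$
\eta=\frac19\cdot\frac{2m}{4h+2m}\cdot\frac{4h+20-8m}{4h+4-3m}\le\frac19\cdot\frac12\cdot\frac43<\frac1{12}.
$$
So they follow from $h\ge2$ and $\beta\ge4/9$.

\smallskip

(4) Put $x=\frac{(n+1)(p-4)}{4(n-2)(h+1)}$. Then $G=4(n-2)(h+1)(1-x)$, so $0\le x<1$. Using $x(1-x)\le1/4$, we get
$$
b=\frac{(n-2)(1-x)}{3n}a,\qquad (1-x)(p-4)\le\frac{(n-2)(h+1)}{n+1}.
$$
If $\gamma\ge1$, then $br>3$, whence $h\ge11$ and $r\ge10$.

Let $n\ge5$. We must show that $\frac n{n-2}(1-x)(r+4\gamma-4)\le3(h-1)$. Since $(n-1)(r-4)=n(p-4)+4$,
$$
\frac n{n-2}(1-x)(r-4)\le\frac{n^2(h+1)}{n^2-1}+\frac{4n}{(n-1)(n-2)}\le\frac{25h+65}{24}.
$$
The last number is at most $3(h-1)$ for $h\ge3$, which settles $\gamma=0$. It is at most $\frac32(h-1)$ for $h\ge11$. This settles $\gamma\ge1$, because then $4\gamma<2br-2\le r-4$.

Let $n\le4$. Since $na\le n-1$, it suffices to show that $(n-1)(1-x)(m+2\gamma-1)\le\frac32(h-1)$. We have $(n-1)(m-1)=(p-4)+(5-n)$. Hence $(n-1)(1-x)(m-1)$ is at most $(h+9)/4$ for $n=3$, and at most $(2h+7)/5$ for $n=4$. For $(h,n,m)=(2,3,3)$, it equals $4/3$. This settles $\gamma=0$. If $\gamma\ge1$, both bounds are at most $\frac34(h-1)$, and $2\gamma<br-1\le m-1$. The assertion follows.
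\end{proof}

\end{document}
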